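\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ad}{ad}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title{The Index of a Completely Positive Map as a Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Muhly and Solel that the index and
the curvature of a completely positive map $\Theta$ on a semifinite factor
are well defined and yield conjugacy invariants. It rests on a formula for
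the index in terms of the ranks of the matrices $[\Theta(a^{\ast}pb)]$.

\textbf{2020 Subject Classification} Primary: 46L55, 46L57.
Secondary: 46L07, 46L08.
\end{abstract}

\section{Introduction}

The curvature invariant originates in Arveson's work \cite{wA00} on commuting
row contractions. Kribs \cite{dK01} and Popescu \cite{gP01} found its
counterpart for a noncommuting row contraction $(T_{1},\ldots,T_{d})$. It
compares the growth of $\tr(I-\Theta^{k}(I))$, where
$\Theta(a)=\sum T_{i}aT_{i}^{\ast}$, with the number of words of length less
than $k$ in $d$ letters. In \cite{MS03}, Muhly and Solel extended this to every
contractive, normal, completely positive map $\Theta$ on a semifinite factor
$N$. Having no tuple whose length could serve as $d$, they represent $N$ on a
Hilbert space so that $N^{\prime}$ is finite, attach to $\Theta$ a
$W^{\ast}$-correspondence $\E_{\Theta}$ over $N^{\prime}$, and take its left
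dimension.

Their main result is that this procedure produces invariants of $\Theta$. The
number $d=d(\Theta)=\dim_{l}(\E_{\Theta})$, called the index, is the same in all
such representations. When it is finite, the curvature
\begin{equation}
K(\Theta,\tr)=\lim_{k\rightarrow\infty}
\frac{\tr(I-\Theta^{k}(I))}{1+d+\cdots+d^{k-1}} \label{curv}
\end{equation}
exists. The index is invariant under outer conjugacy, and
$K(\Theta,\tr)/\tr(I-\Theta(I))$ is invariant under conjugacy. These are
Theorems 4.8, 3.3 and 4.23 of \cite{MS03}.\footnote{Statements and numbers from
\cite{MS03} refer to the arXiv version.} The other three theorems of that paper
(3.7, 4.15 and 4.25) determine when the curvature is as large as possible and
compare $\Theta$ with its dilation to an endomorphism $\alpha$. We shall prove
all six.

Most of the effort in \cite{MS03} goes into the index. To show that it is
independent of the representation, Muhly and Solel write it as a quotient of
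traces on an algebra of $2\times2$ operator matrices, follow each ingredient
through an infinite ampliation, and invoke the unitary equivalence of
representations with infinite commutant. For outer conjugacy they use the
description in \cite{QMP} of the correspondence of a composition, together with
the multiplicativity of dimension. For the dilation they construct an
isomorphism between $\E_{\Theta}$ and $\E_{\alpha}$. We know of no other proofs;
the later treatment of curvature in \cite[Section 6]{MS09} builds on
\cite{MS03}.

All three arguments can be replaced by one formula. If $p\in N$ is any nonzero
projection of finite trace, then
\begin{equation}
d(\Theta)=\frac{1}{\tr(p)}\,\sup_{F}\;
\rank\,[\Theta(a^{\ast}pb)]_{a,b\in F}. \label{rankformula}
\end{equation}
Here $F$ runs over the finite subsets of $N$, and the rank of a matrix over $N$
is the sum of the traces of the diagonal entries of its range projection. The
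proof amounts to the fact that the rank of a Gram matrix is the dimension of the
span (Theorem \ref{index}). No Hilbert space appears on the right side of
(\ref{rankformula}), so no two representations have to be compared. The
invariance of the index under outer conjugacy and under dilation can also be
read off from it (Theorems \ref{conjugacy} and \ref{dilation}). As for
(\ref{curv}), the quotients are nonincreasing in $k$. This gives the existence
of the limit, its upper bound and the case of equality for all values of $d$ at
once (Theorem \ref{monotone}).

Formula (\ref{rankformula}) is modeled on two known computations. For matrix
algebras, the rank of Choi's matrix $[\Theta(e_{ij})]$ is the least length of a
tuple that implements $\Theta$ \cite{mC75}. For the expectation $E$ onto a
subfactor of finite index, the matrix $[E(m_{i}^{\ast}m_{j})]$ of a
Pimsner--Popa basis is a projection whose trace is the Jones index \cite{PP86}.
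From \cite{MS03} we keep two trace identities (Lemma \ref{scale} and equation
(\ref{defect})), the identification (\ref{identify}), and the idea of studying
the increments of $\tr(I-\Theta^{k}(I))$ by means of the defect operator. These
are proved here, and no result of \cite{MS03} is assumed. Two statements of that
paper need small corrections, which are explained in Remark \ref{corrections}.

Section 2 fixes notation and records how traces behave under tensoring with a
correspondence. Section 3 treats the limit (\ref{curv}) for an arbitrary
representation of a correspondence. In Section 4 we prove (\ref{rankformula})
and deduce the theorems about completely positive maps.

\section{Preliminaries}

Representations of von Neumann algebras are normal and unital. Endomorphisms are
normal $\ast$-endomorphisms and may fail to be unital. We put $0\cdot\infty=0$
and $0^{0}=1$, and we make no separability assumptions. The following textbook
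facts about factors will be used; see \cite{KR}. A faithful, normal, semifinite
trace is unique up to a scalar. A finite factor is algebraically simple and has
a unique tracial state, while an infinite factor has none. Any two nonzero
representations of a factor have a nonzero intertwiner.

\subsection{The natural trace}

Let $M$ be a semifinite factor with faithful, normal, semifinite trace $\tau$.
If $M$ is finite we take $\tau(I)=1$, so that $L^{2}(M)$ has dimension one.
Write $r(a)$ for right multiplication by $a$ on $L^{2}(M)$. An
\emph{$M$-module} is a Hilbert space $H$ with a representation of $M$. It embeds
in a direct sum of copies of $L^{2}(M)$, so the $M$-linear operators on $H$ form
a corner of the semifinite factor of bounded matrices $(r(a_{ij}))$. The
\emph{natural trace} $\Tr$ is the restriction to this corner of the trace
$(r(a_{ij}))\mapsto\sum\tau(a_{ii})$, and $\dim H=\Tr(I_{H})$; see
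\cite[Chapter 2]{JS}. It is faithful, normal and semifinite.

Any two modules embed in the same direct sum, and so
\begin{equation}
\Tr(C^{\ast}C)=\Tr(CC^{\ast}) \label{tracial}
\end{equation}
for every bounded $M$-linear map $C:H\rightarrow L$. In particular,
$\Tr(UxU^{\ast})=\Tr(x)$ when $x\geq0$ and $U$ is an $M$-linear isometry. Thus
$\Tr$ depends neither on the embedding nor on the ambient module, and one symbol
will do for all modules. On a direct sum, the trace of a positive operator is
the sum of the traces of its diagonal entries. Finally, if $\rank$ denotes the
trace of the range projection, then (\ref{tracial}), applied to the partial
isometry in the polar decomposition of $C$, gives
\begin{equation}
\rank(C^{\ast}C)=\dim\overline{CH}. \label{gram}
\end{equation}

\subsection{Correspondences}

A \emph{$W^{\ast}$-correspondence} over $M$ is a self-dual right Hilbert
$M$-module $\E$ with a normal left action $\varphi$ of $M$ by adjointable
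operators. For an $M$-module $H$, the balanced tensor product $\E\otimes H$ has
the inner product
$\langle\xi\otimes h,\eta\otimes k\rangle=\langle h,\langle\xi,\eta\rangle
k\rangle$ and is an $M$-module under $\varphi(\cdot)\otimes I$. An $M$-linear
map $x$ induces an $M$-linear map $I\otimes x$. This operation respects
products, adjoints, direct sums and bounded increasing limits. The
\emph{left dimension} of $\E$ is $\dim_{l}(\E)=\dim(\E\otimes L^{2}(M))$.

The next lemma is \cite[Lemma 2.7]{MS03} when both $M$ and $d$ are finite.

\begin{lemma}
\label{scale}Let $d=\dim_{l}(\E)$ and suppose that $M$ is finite or that
$d<\infty$. Then $\Tr(I\otimes x)=d\Tr(x)$ for every positive $M$-linear
operator $x$ on an $M$-module.
\end{lemma}

\begin{proof}
The formula $\omega(a)=\Tr(I\otimes r(a))$ defines a trace on $M_{+}$ with
$\omega(I)=d$. If $d<\infty$, then $\omega=d\tau$ by uniqueness (and $d=0$ if $M$
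is infinite). If $d=\infty$, the ideal of definition of $\omega$ is a proper
ideal of a finite factor, hence zero, and again $\omega=d\tau$. Now write $x$ as
a matrix $(r(a_{ij}))$. Then $I\otimes x=(I\otimes r(a_{ij}))$ has trace
$\sum\omega(a_{ii})=d\Tr(x)$.
\end{proof}

\subsection{Representations and their dilations\label{reps}}

A (completely contractive covariant) \emph{representation} $(T,\sigma)$ of $\E$
amounts to a representation $\sigma$ of $M$ on a space $H$ together with an
$M$-linear contraction $\tilde{T}:\E\otimes H\rightarrow H$, where
$T(\xi)h=\tilde{T}(\xi\otimes h)$ \cite{MStensor}. The reader may take this as
the definition. We set
\[
\Theta_{T}(x)=\tilde{T}(I\otimes x)\tilde{T}^{\ast}\quad(x\in\sigma(M)^{\prime}),
\qquad\Delta=(I-\tilde{T}^{\ast}\tilde{T})^{1/2}.
\]
The representation is \emph{isometric} if $\Delta=0$, and then $\Theta_{T}$ is
an endomorphism. For any contractive, completely positive map $\Theta$, the
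operators $\Theta^{k}(I)$ decrease strongly to a limit $\Theta^{\infty}(I)$. We
call $\Theta$ \emph{pure} if this limit is zero, and we call $(T,\sigma)$ pure if
$\Theta_{T}$ is.

The \emph{minimal isometric dilation} of $(T,\sigma)$, constructed in
\cite[Theorem 3.3]{MStensor}, is an isometric representation $(V,\rho)$ on a
module $\mathcal{K}\supseteq H$ with two properties. First,
$P\tilde{V}=\tilde{T}(I\otimes P)$, where $P$ is the projection onto the
submodule $H$. Second, no proper closed subspace containing $H$ is invariant
under all the $V(\xi)$. By the first property,
\begin{equation}
P\Theta_{V}(b)P=\Theta_{T}(PbP),\qquad b\in\rho(M)^{\prime}. \label{compress}
\end{equation}
Hence $Q=\Theta_{V}^{\infty}(I)$ satisfies $PQP=\Theta_{T}^{\infty}(I)$. Also
$QV(\xi)=\Theta_{V}(Q)V(\xi)=V(\xi)Q$, so the kernel of $Q$ is invariant. By
minimality, then, $\Theta_{V}$ is pure if and only if $\Theta_{T}$ is. Our
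terminology therefore agrees with that of \cite{MS03}, where purity of a
representation is defined through its dilation.

\section{The Curvature of a Representation as an Infimum}

In this section $\E$ is a $W^{\ast}$-correspondence over a semifinite factor $M$
with $d=\dim_{l}(\E)<\infty$. We fix a representation $(T,\sigma)$ and write
$\Theta=\Theta_{T}$. The column $\binom{\tilde{T}}{\Delta}$ is an $M$-linear
isometry. Conjugating $I\otimes x$ by it and adding the traces of the two
diagonal entries, we obtain from Lemma \ref{scale} the identity
\begin{equation}
d\Tr(x)=\Tr(\Theta(x))+\Tr(\Delta(I\otimes x)\Delta),\qquad
0\leq x\in\sigma(M)^{\prime} \label{defect}
\end{equation}
(compare \cite[Corollary 2.13]{MS03}). For $k\geq1$ put
\[
s_{k}=\sum_{j=0}^{k-1}d^{j},\qquad q_{k}=\frac{\Tr(I-\Theta^{k}(I))}{s_{k}}.
\]

\begin{theorem}
\label{monotone}The sequence $\{q_{k}\}$ is nonincreasing. Its limit
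$K=K(T,\sigma,\E)$, the \emph{curvature} of $(T,\sigma)$, has the following
properties.

\begin{enumerate}
\item[(1)] $0\leq K\leq\Tr(I-\Theta(I))$, and $K=\infty$ if and only if
$\Tr(I-\Theta(I))=\infty$.

\item[(2)] If $K<\infty$, then the limits below exist and
\begin{align*}
K&=\lim_{k}d^{-k}\Tr(\Theta^{k}(I)-\Theta^{k+1}(I))&&\text{when }d\geq1,\\
K&=(d-1)\lim_{k}d^{-k}\Tr(I-\Theta^{k}(I))&&\text{when }d>1,\\
K&=(1-d)\lim_{k}\Tr(I-\Theta^{k}(I))&&\text{when }d<1.
\end{align*}

\item[(3)] If $K<\infty$, then $K=\Tr(I-\Theta(I))$ if and only if
$\Delta(I\otimes c)=0$, where $c=(I-\Theta^{\infty}(I))^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y_{j}=\Theta^{j}(I-\Theta(I))\geq0$, so that
$I-\Theta^{k}(I)=y_{0}+\cdots+y_{k-1}$. If $\Tr(y_{0})=\infty$, every $q_{k}$ is
infinite and we are done. Otherwise (\ref{defect}) gives
$\Tr(y_{j+1})\leq d\Tr(y_{j})$, so we can write $\Tr(y_{j})=d^{j}b_{j}$ with
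$\infty>b_{0}\geq b_{1}\geq\cdots\geq0$. (If $d=0$, take every $b_{j}$ equal to
$b_{0}$.) Then
\[
q_{k}=\frac{b_{0}+db_{1}+\cdots+d^{k-1}b_{k-1}}{1+d+\cdots+d^{k-1}}
\]
is a running weighted mean of a nonincreasing sequence, and so it is
nonincreasing. Since $q_{1}=\Tr(y_{0})$, this proves (1).

For $k\geq m\geq1$ we have $\inf_{j}b_{j}\leq q_{k}\leq b_{m}+b_{0}s_{m}/s_{k}$.
If $d\geq1$, then $s_{k}\rightarrow\infty$, and so $K=\lim b_{j}$. This is the
first formula in (2). The other two hold because $s_{k}=(d^{k}-1)/(d-1)$.

Finally, $K=b_{0}$ exactly when all the $b_{j}$ are equal. By (\ref{defect}) and
the faithfulness of $\Tr$, this means that $\Delta(I\otimes y_{j})\Delta=0$ for
all $j$. As $\sum y_{j}=c^{2}$, it is equivalent to
$\Delta(I\otimes c^{2})\Delta=0$, which gives (3).
\end{proof}

\begin{corollary}
\label{free}Suppose that $(T,\sigma)$ is pure and that its \emph{pure rank},
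$\rank(I-\tilde{T}\tilde{T}^{\ast})$, is finite. Then $(T,\sigma)$ is isometric
if and only if its curvature equals its pure rank.
\end{corollary}

\begin{proof}
We have $K\leq\Tr(I-\tilde{T}\tilde{T}^{\ast})\leq
\rank(I-\tilde{T}\tilde{T}^{\ast})<\infty$. Since $c=I$, the first inequality is
an equality exactly when $\Delta=0$. In that case
$I-\tilde{T}\tilde{T}^{\ast}$ is a projection, so the second is an equality too.
\end{proof}

\section{The Rank Formula and Completely Positive Maps}

Let $N$ be a semifinite factor with a faithful, normal, semifinite trace $\tr$,
and let $\Theta$ be a contractive, normal, completely positive map on $N$.
Represent $N$ on a Hilbert space $H\neq0$ and put $M=N^{\prime}$. One can arrange
that $M$ is finite, by taking $H=L^{2}(N)e$ for a nonzero finite projection $e$,
but we assume this only where we say so.

The Stinespring space $L=N\otimes_{\Theta}H$ \cite{stinespring} has the inner
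product
$\langle a\otimes h,b\otimes k\rangle=\langle h,\Theta(a^{\ast}b)k\rangle$. It is
an $M$-module, with $M$ acting on the second factor. The representation
$\pi(a)(b\otimes h)=ab\otimes h$ of $N$ and the contraction $Wh=I\otimes h$ are
$M$-linear, $\Theta(a)=W^{\ast}\pi(a)W$, and $\pi(N)WH$ is total in $L$. The
\emph{Arveson--Stinespring correspondence} over $M$ is
\[
\E_{\Theta}=\{X\in B(H,L):Xa=\pi(a)X\text{ for all }a\in N\},
\]
with $\langle X,Y\rangle=X^{\ast}Y$ and with $M$ acting on both sides by
composition.

By these definitions, $X\otimes h\mapsto Xh$ is an $M$-linear isometry of
$\E_{\Theta}\otimes H$ into $L$ that intertwines $I\otimes a$ and $\pi(a)$. The
orthogonal complement of its range reduces $\pi$ and receives no nonzero
intertwiner from $H$. Since $N$ is a factor, this complement is zero. So we may
identify
\begin{equation}
\E_{\Theta}\otimes H=L,\qquad I\otimes a=\pi(a)\quad(a\in N). \label{identify}
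\end{equation}
The \emph{identity representation} $(T,\sigma)$ of $\E_{\Theta}$ on $H$ is the
one with $\tilde{T}=W^{\ast}$. It satisfies $\Theta_{T}=\Theta$ and
$\Delta^{2}=I-WW^{\ast}$.

\begin{theorem}
\label{index}For every projection $p\in N$ with $0<\tr(p)<\infty$,
\begin{equation}
\frac{\Tr(\pi(p))}{\Tr(p)}=\frac{1}{\tr(p)}\,\sup_{F}\;
\rank\,[\Theta(a^{\ast}pb)]_{a,b\in F}, \label{ratio}
\end{equation}
where $F$ runs over the finite subsets of $N$ and the rank is computed with
$\tr$. If $N^{\prime}$ is finite, both sides equal $\dim_{l}(\E_{\Theta})$.
Consequently $\dim_{l}(\E_{\Theta})\in[0,\infty]$ is the same for all
representations of $N$ with finite commutant.
\end{theorem}

\begin{proof}
Rescaling $\tr$ does not change the right side, so we may assume that
$\tr=\Tr$. Consider the $M$-linear map
\[
C_{F}:H^{F}\rightarrow L,\qquad C_{F}((h_{b})_{b\in F})=\sum_{b\in F}\pi(pb)Wh_{b}.
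\]
Then $C_{F}^{\ast}C_{F}=[\Theta(a^{\ast}pb)]_{a,b\in F}$, and by (\ref{gram}) the
rank of this matrix is the dimension of the closed range of $C_{F}$. These
ranges increase with $F$ and their union is dense in $\pi(p)L$. Equation
(\ref{ratio}) now follows from the normality of $\Tr$. If $M$ is finite, its left
side is $\dim_{l}(\E_{\Theta})$ by (\ref{identify}) and Lemma \ref{scale}. Its
right side does not involve $H$.
\end{proof}

\begin{definition}
The common value of $\dim_{l}(\E_{\Theta})$ is the \emph{index} $d(\Theta)$ of
Muhly and Solel.
\end{definition}

We have thus proved (\ref{rankformula}). Note that, by (\ref{ratio}),
$\Tr(\pi(p))=d(\Theta)\Tr(p)$ whether or not $N^{\prime}$ is finite.

\begin{example}
Let $N=M_{n}(\mathbb{C})$ with its usual trace and let $p=e_{11}$. The set
$F=\{e_{11},\ldots,e_{1n}\}$ spans $pN$, so the supremum is attained there. Hence
$d(\Theta)$ is the rank of Choi's matrix $[\Theta(e_{ij})]$.
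\end{example}

\begin{corollary}
\label{endo}If $\gamma$ is an endomorphism of $N$ and $p$ is a projection with
$0<\tr(p)<\infty$, then $d(\gamma)=\tr(\gamma(p))/\tr(p)$. If $\gamma$ is an
automorphism, then $\tr\circ\gamma=d(\gamma)\tr$.
\end{corollary}

\begin{proof}
Again take $\tr=\Tr$. We have $[\gamma(a^{\ast}pb)]=C^{\ast}C$, where $C$ is the
row $(\gamma(pb))_{b\in F}$. The range of $C$ lies in $\gamma(p)H$, with equality
when $I\in F$. So (\ref{gram}) and (\ref{rankformula}) give the first assertion.
The second follows from it and the uniqueness of the trace.
\end{proof}

\medskip

We can now transfer the results of Section 3 to $\Theta$.

\begin{theorem}
\label{curvature}Suppose that $d=d(\Theta)<\infty$. Then the limit
$K(\Theta,\tr)$ in (\ref{curv}) exists, and parts (1) and (2) of Theorem
\ref{monotone} hold for it with $\tr$ in place of $\Tr$. If
$\tr(I-\Theta(I))<\infty$ and $c=(I-\Theta^{\infty}(I))^{1/2}$, then
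$K(\Theta,\tr)=\tr(I-\Theta(I))$ if and only if
\[
\Theta(ac)\Theta(cb)=\Theta(ac^{2}b)\qquad\text{for all }a,b\in N.
\]
For pure $\Theta$, this condition says that $\Theta$ is an endomorphism.
\end{theorem}

\begin{proof}
Choose $H$ with $N^{\prime}$ finite and apply Theorem \ref{monotone} to the
identity representation, noting that $\tr$ is a multiple of $\Tr$. Only the
condition for equality has to be translated. For any choice of $H$ we have
\begin{equation}
\Theta(ac^{2}b)-\Theta(ac)\Theta(cb)
=W^{\ast}\pi(a)\,\bigl(\pi(c)\Delta^{2}\pi(c)\bigr)\,\pi(b)W. \label{schwarz}
\end{equation}
Since $\pi(N)WH$ is total, this vanishes for all $a$ and $b$ if and only if
$\Delta\pi(c)=0$.
\end{proof}

\medskip

When $\Theta$ is not unital and its index and curvature are finite, the
\emph{normalized curvature} is $K_{1}(\Theta)=K(\Theta,\tr)/\tr(I-\Theta(I))$. It
does not depend on the choice of $\tr$.

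\begin{theorem}
\label{conjugacy}Let $\Theta_{1}$ and $\Theta_{2}$ be contractive, normal,
completely positive maps on $N$, and let $\gamma$ be an automorphism of $N$.

\begin{enumerate}
\item[(1)] If $\ad(u)\circ\Theta_{1}=\gamma^{-1}\circ\Theta_{2}\circ\gamma$ for
some unitary $u\in N$, then $d(\Theta_{1})=d(\Theta_{2})$.

\item[(2)] If $\Theta_{1}=\gamma^{-1}\circ\Theta_{2}\circ\gamma$ and the index is
finite, then $K(\Theta_{2},\tr)=d(\gamma)K(\Theta_{1},\tr)$. If, in addition, the
maps are not unital and the curvatures are finite, then
$K_{1}(\Theta_{1})=K_{1}(\Theta_{2})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Applied entrywise, the automorphism $\gamma\circ\ad(u)$ carries the matrix in
(\ref{rankformula}) for $(\Theta_{1},p,F)$ to the matrix for
$(\Theta_{2},\gamma(p),\gamma(F))$. It multiplies traces, and therefore ranks, by
$d(\gamma)$. Since $\tr(\gamma(p))=d(\gamma)\tr(p)$, part (1) follows. In part
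(2) we have $I-\Theta_{2}^{k}(I)=\gamma(I-\Theta_{1}^{k}(I))$. So on passing from
$\Theta_{1}$ to $\Theta_{2}$, every numerator in (\ref{curv}) is multiplied by
$d(\gamma)$, and the denominators are unchanged.
\end{proof}

\medskip

It remains to consider the dilation. Let $H$ be arbitrary and let $(V,\rho)$, on
$\mathcal{K}$, be the minimal isometric dilation of the identity representation
of $\E_{\Theta}$. The \emph{dilation of $\Theta$} is the endomorphism
$\alpha=\Theta_{V}$ of the semifinite factor $R=\rho(M)^{\prime}$. Both $R$ and
its corner $N=PRP$ carry the natural trace. We saw in Section \ref{reps} that
$\alpha$ is pure if and only if $\Theta$ is.

\begin{theorem}
\label{dilation}Let $\alpha$ be the dilation of $\Theta$.

\begin{enumerate}
\item[(1)] $d(\alpha)=d(\Theta)$.

\item[(2)] If $d(\Theta)<\infty$, then
$K(\alpha,\Tr)=\Tr(I-\alpha(I))\geq K(\Theta,\Tr)$.

\item[(3)] If $\Theta$ is pure and has finite index and finite curvature, then
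$K(\alpha,\Tr)=K(\Theta,\Tr)$ if and only if $\alpha=\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $p\in N\subseteq R$ be a nonzero projection of finite trace. Since
$\tilde{V}$ is an $M$-linear isometry,
\[
\Tr(\alpha(p))=\Tr(I\otimes p)=\Tr(\pi(p))=d(\Theta)\Tr(p).
\]
Corollary \ref{endo}, applied to $R$, gives (1).

The equality in (2) is Theorem \ref{curvature} for the multiplicative map
$\alpha$, whether or not $\Tr(I-\alpha(I))$ is finite. For the inequality we
compress to $H$, as Kribs does in \cite[Theorem 2.7]{dK01}. By (\ref{compress}),
\[
\Tr(I-\alpha(I))\geq\Tr(P(I-\alpha(I))P)=\Tr(I-\Theta(I))\geq K(\Theta,\Tr).
\]

If the curvatures in (3) agree, these inequalities are equalities of finite
numbers. Then $\Theta$ is an endomorphism by Theorem \ref{curvature}, and
$\Delta=0$ by (\ref{schwarz}) with $c=I$. Thus $P\tilde{V}$ is isometric on
$\E_{\Theta}\otimes H$, which forces $\tilde{V}(\E_{\Theta}\otimes H)\subseteq H$.
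By minimality $\mathcal{K}=H$, and so $\alpha=\Theta$. The converse is trivial.
\end{proof}

\begin{remark}
\label{corrections}Our statements differ from those of \cite{MS03} in two
places. In Theorem 4.23(2) there, the factor $d(\gamma)$ is printed on the other
side of the equation; the computation in its proof gives the form stated above.
In Theorem 4.25(4) there, the curvature is not assumed to be finite, and this
assumption cannot be dropped. Indeed, let $\Theta(a)=a/2$ on $B(\ell^{2})$. This
map is pure, and by (\ref{rankformula}) it has the same index as the identity
map, namely $1$. Since $\Tr(I-\Theta(I))=\infty$, both $\Theta$ and $\alpha$ have
infinite curvature. But $\Theta$ is not multiplicative, so $\Theta\neq\alpha$.
\end{remark}

\end{document}
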